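\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\Isom}{\operatorname{Isom}}

\title{An Elementary Proof of the Apollonian Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelmer, Kontorovich, and Lutsko showed that the Laplacian on the quotient of
hyperbolic space by the symmetry group of the Apollonian packing has just one
eigenvalue. We prove this directly from an integration by parts, the
Cauchy--Schwarz inequality, and Poincar\'e's inequality on a square, with no
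appeal to the spectrum of a lattice. We also give a short proof of their
comparison theorem for Kleinian sphere packings, without assuming transitivity.
\end{abstract}

\maketitle

\section{Introduction}

A question raised by Sarnak \cite{Sar} in 2007 was settled in 2022 by Kelmer,
Kontorovich, and Lutsko \cite{KKL}: the Apollonian orbifold has the largest
possible spectral gap (the terms are recalled in \S\ref{sec:prelims}). This note
gives an elementary proof of their result.

\begin{theorem}[\cite{KKL}]\label{thm:main}
Let $\G<\Isom(\HH^3)$ be the group of all symmetries of an Apollonian circle
packing. The Laplacian on $L^2(\G\bk\HH^3)$ has no eigenvalue other than the
base eigenvalue $\lambda_0=0.9065\dots$, which is simple.
\end{theorem}

It follows that the count of circles by curvature has a single spectral main
term; see \cite{KKL}, and \cite{Edw} for a recent improvement of the error term.
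The name ``Apollonian group'' is also used for a subgroup $\cA<\G$ of index
$24$, generated by the inversions in four mutually tangent circles. The same
computation covers it.

\begin{corollary}\label{cor:A}
Theorem \ref{thm:main} also holds with $\cA$ in place of $\G$.
\end{corollary}

In \cite{KKL}, Theorem \ref{thm:main} is deduced from the following comparison,
which is stated there for transitive packings.

\begin{theorem}\label{thm:general}
Let $\G<\Isom(\HH^{n+1})$ be a symmetry group of a Kleinian sphere packing, and
let $\wt\G$ be its supergroup. Counted with multiplicity, the Laplacian has at
most as many eigenvalues below $n-1$ on $L^2(\G\bk\HH^{n+1})$ as on
$L^2(\wt\G\bk\HH^{n+1})$.
\end{theorem}

Their proof of the comparison combines the Structure Theorem for packings
\cite{KK}, Neumann bracketing, and the Patterson--Sullivan formula for the
stabilizer of a sphere. For the Apollonian packing it transfers the question to
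the Picard group $\mathrm{PSL}_2(\mathbb Z[i])$, and the gap itself comes from
Selberg's eigenvalue conjecture for that group \cite{EGM}. The usual proof of
the latter treats cusp forms by Fourier expansion and the residual spectrum by
Eisenstein series. (For the supergroup of $\cA$, the cuspidal and residual
spectra are treated in \cite{HPRT}, which gives another route to Corollary
\ref{cor:A}.)

Our proof of Theorem \ref{thm:main} uses none of these results, nor Theorem
\ref{thm:general}. We exhibit one linear functional, an average over a square
patch of the unit hemisphere, which is injective on the span of the
eigenfunctions with eigenvalue at most $1$. The verification is two Euclidean
estimates, and comes down to $2<\pi$. Theorem \ref{thm:general} is proved
separately, by completing a square.

The tools are classical. The energy identity of Lemma \ref{lem:energy} goes
back to Lax and Phillips \cite{LP}; see also Phillips and Sarnak \cite{PS}.
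Estimating the energy along a family of disjoint curves is Rayleigh's cutting
method, which Doyle \cite{Doy} applied to Schottky groups. Exploiting the small
cross-section of a cusp is the idea of Roelcke's bound for cusp forms
\cite{Roe}. From \cite{KKL} we keep the choice of where to divide the
fundamental domain, namely along the hyperplane over a sphere of the packing.

We fix notation in \S\ref{sec:prelims} and prove the three statements in
\S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Packings and Their Groups}\label{sec:packings}

We write points of $\HH^{n+1}$ as $(x,y)$ with $x\in\R^n$ and $y>0$. A
\emph{sphere packing} $\cP$ is an infinite family of disjoint open round balls
with dense union in $\partial\HH^{n+1}$. It is \emph{Kleinian}, with
\emph{symmetry group} $\G$, if the complement of this union is the limit set of
the discrete, geometrically finite group $\G$ \cite{KK}. Let $\G_\cP$ be the
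group generated by the reflections in the spheres of $\cP$. The
\emph{supergroup} is $\wt\G=\langle\G,\G_\cP\rangle$.

All Apollonian packings are M\"obius equivalent. We use the one containing the
lines $x_2=0$ and $x_2=1$ and the circles of radius $\frac12$ about
$(0,\frac12)$ and $(1,\frac12)$. The group $\cA$ is generated by the
reflections in the four dual circles
\begin{equation}\label{eq:dual}
x_1=0,\qquad x_1=1,\qquad |x-(\tfrac12,0)|=\tfrac12,\qquad
|x-(\tfrac12,1)|=\tfrac12,
\end{equation}
and it is transitive on the unordered quadruples of mutually tangent circles of
the packing \cite{GLMWY}. The stabilizer of the initial quadruple is the
symmetric group $S_4$, generated by the reflections in $x_1=\frac12$,
$x_2=\frac12$, and $|x|=1$, which act as transpositions. It normalizes $\cA$,
and the full symmetry group is $\G=\cA\rtimes S_4$. Thus $\G$ is generated by
the reflections in the four walls of
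\[
\cF=\{(x,y)\in\HH^3:\ 0<x_1<\tfrac12,\ \ x_2<\tfrac12,\ \ |x|^2+y^2>1\}.
\]
The dihedral angles of $\cF$ are $\pi/2$ and $\pi/3$, so $\cF$ is a fundamental
domain for $\G$.

\subsection{Spectral Background}\label{sec:spectral}

All functions are real-valued. We write $\nabla$ for the \emph{Euclidean}
gradient, $|df|=y|\nabla f|$ for the hyperbolic length of $df$, and
$dV=dx\,dy/y^{n+1}$. The Laplacian $\Delta\ge0$ on $L^2(\G\bk\HH^{n+1})$ is the
self-adjoint operator attached to the form $\int|df|^2\,dV$, whose domain
consists of the $f$ with $f$ and $|df|$ in $L^2$. Put
\[
Q_D(f)=\int_D\bigl(|df|^2-(n-1)f^2\bigr)\,dV.
\]
If $D$ is a fundamental domain and $f=\sum f_j$ is a finite sum of $L^2$
eigenfunctions with distinct eigenvalues $\lambda_j$, then $f$ is real analytic
on $\HH^{n+1}$, and
\begin{equation}\label{eq:green}
Q_D(f)=\sum_j\bigl(\lambda_j-(n-1)\bigr)\|f_j\|^2.
\end{equation}

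We quote only the standard facts in terms of which Sarnak's question is posed.
For geometrically finite $\G$, the spectrum below $n^2/4$ consists of finitely
many eigenvalues of finite multiplicity, and in infinite covolume there is no
eigenvalue above $n^2/4$ \cite{LP}. If the limit set has dimension
$\delta>n/2$, then the least eigenvalue is the \emph{base eigenvalue}
$\lambda_0=\delta(n-\delta)$ \cite{Pat,Sul}. For the Apollonian packing, $n=2$
and $\delta=1.3056\dots$.

\subsection{Integration by Parts}

Boundary terms at infinity will always vanish for the same reason:
\begin{equation}\label{eq:decay}
\text{if $\varphi$ and $\varphi'$ are integrable on a half-line, then
$\varphi\to0$ at infinity.}
\end{equation}

\begin{lemma}\label{lem:energy}
Let $D\subset\HH^3$ consist of the points over an open set $P\subset\R^2$ that
lie outside the hemisphere $y=h(x)$ spanning a disk $B$. Let $f$ be smooth on
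$\HH^3$, with $f$ and $|df|$ in $L^2(D,dV)$, and set $u=f/y$. Then
\begin{equation}\label{eq:finite}
\int_D\Bigl(y|\nabla u|^2+\frac{u^2}{y}\Bigr)dx\,dy<\infty,
\end{equation}
and
\begin{equation}\label{eq:energy}
Q_D(f)=\int_D y|\nabla u|^2\,dx\,dy-\int_{P\cap B}u(x,h(x))^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
By hypothesis $|\nabla f|^2/y$ and $f^2/y^3=u^2/y$ are integrable for $dx\,dy$.
Since $\nabla f=y\nabla u+(0,0,u)$, we obtain \eqref{eq:finite}, and also
\[
\frac{|\nabla f|^2}{y}-\frac{f^2}{y^3}=y|\nabla u|^2+\partial_y(u^2).
\]
By \eqref{eq:finite}, for almost every $x$ we may apply \eqref{eq:decay} to
$u^2$ as a function of $\log y$. Hence the integral of $\partial_y(u^2)$ along
the vertical line in $D$ over $x$ is $-u(x,h(x))^2$ if $x\in B$, and zero
otherwise.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}
\label{sec:proofs}

\subsection{The Apollonian Packing}

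\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be the span of the $L^2$ eigenfunctions with eigenvalue at most $1$. By
\S\ref{sec:spectral} it suffices to show that $\dim E\le1$. Put
$h(x)=\sqrt{1-|x|^2}$ and $S=(0,\frac12)^2$. We show that $f\in E$ vanishes as
soon as $u=f/y$ satisfies the single linear condition
\begin{equation}\label{eq:mean}
\int_S u(x,h(x))\,dx=0.
\end{equation}
Let $\cF_-$ and $\cF_+$ be the parts of $\cF$ where $x_2<0$ and $x_2>0$. The
spherical wall of $\cF_+$ lies over $S$, and that of $\cF_-$ lies over
$T=\{0<x_1<\frac12,\ x_2<0,\ |x|<1\}$. We bound the negative term of
\eqref{eq:energy} over $T$ and $S$ in turn.

\smallskip
\emph{Over $T$.} Write $(x_2,y)=(\rho\cos\theta,\rho\sin\theta)$. Then $\cF_-$
is the union of the rays $\rho>R:=\sqrt{1-x_1^2}$, for $0<x_1<\frac12$ and
$\frac\pi2<\theta<\pi$. By \eqref{eq:finite}, on almost every ray $u$ and
$\rho u_\rho$ are in $L^2(d\rho)$, so $u^2\to0$ by \eqref{eq:decay}.
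Cauchy--Schwarz gives
\begin{equation}\label{eq:ray}
R\,u^2\big|_{\rho=R}=R\Bigl(\int_R^\infty u_\rho\,d\rho\Bigr)^2
\le\int_R^\infty\rho^2u_\rho^2\,d\rho .
\end{equation}
Integrate against $\sin\theta\,d\theta\,dx_1$. We have
$dx=R\sin\theta\,d\theta\,dx_1$ on the hemisphere and
$y\,dx\,dy=\rho^2\sin\theta\,d\rho\,d\theta\,dx_1$ on $\cF_-$, so
\begin{equation}\label{eq:T}
\int_T u(x,h(x))^2\,dx\le\int_{\cF_-}y|\nabla u|^2\,dx\,dy.
\end{equation}

\smallskip
\emph{Over $S$.} Here $h\ge1/\sqrt2\ge|x|$, so $|\nabla h|=|x|/h\le1$. The map
$(x,t)\mapsto(x,h(x)+t)$ takes $S\times(0,\infty)$ onto $\cF_+$ with Jacobian
$1$, and $U(x,t)=u(x,h(x)+t)$ satisfies
\[
|U_t|\le|\nabla u|,\qquad
|\nabla_xU|=|\nabla_xu+u_y\nabla h|\le\sqrt2\,|\nabla u|.
\]
Let $W(\cdot,t)$ be $U(\cdot,t)$ minus its mean over $S$. With norms in
$L^2(S\times(0,\infty))$,
\[
\|W_t\|\le\|U_t\|,\qquad \|W\|\le\frac1{2\pi}\|\nabla_xU\|.
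\]
The second bound is Poincar\'e's inequality on $S$, seen by expanding in the
basis $\cos(2\pi jx_1)\cos(2\pi kx_2)$, $j,k\ge0$. Since $y\ge1/\sqrt2$ on
$\cF_+$, these norms are finite by \eqref{eq:finite}. Condition \eqref{eq:mean}
says that $W(x,0)=u(x,h(x))$. Applying \eqref{eq:decay} to $W^2$, we get
\begin{equation}\label{eq:S}
\begin{split}
\int_S u(x,h(x))^2\,dx&=-2\int_S\int_0^\infty WW_t\,dt\,dx
\le\frac1\pi\|\nabla_xU\|\,\|U_t\|\\
&\le\frac{\sqrt2}{\pi}\int_{\cF_+}|\nabla u|^2\,dx\,dy
\le\frac2\pi\int_{\cF_+}y|\nabla u|^2\,dx\,dy.
\end{split}
\end{equation}

\smallskip
Now insert \eqref{eq:T} and \eqref{eq:S} into \eqref{eq:energy}, and use
\eqref{eq:green}:
\[
0\ \ge\ Q_\cF(f)\ \ge\ \Bigl(1-\frac2\pi\Bigr)\int_{\cF_+}y|\nabla u|^2\,dx\,dy.
\]
So $u$ is constant on $\cF_+$, and the constant is zero by \eqref{eq:mean}.
Being analytic, $f$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
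The group $S_4$ acts on the span $E_\cA$ of the eigenfunctions in
$L^2(\cA\bk\HH^3)$ with eigenvalue at most $1$. We show that the reflection
$\tau$ in $x_2=\frac12$ acts trivially. Its conjugates generate $S_4$, so this
gives $E_\cA=E$, as required.

Let $g\in E_\cA$, $f=g-g\circ\tau$, and $u=f/y$. The region
\[
D=\{0<x_1<1,\ \ x_2<\tfrac12,\ \ \rho>R\},\qquad
\text{where now } R=\sqrt{x_1(1-x_1)},
\]
is half of the $\tau$-symmetric fundamental domain for $\cA$ bounded by the
planes over \eqref{eq:dual}. As $f$ is odd under $\tau$, \eqref{eq:green} gives
$Q_D(f)\le0$. For $\theta>\frac\pi2$ we have \eqref{eq:ray} as before. A ray
with $\theta<\frac\pi2$ leaves $D$ at $\rho_1=1/(2\cos\theta)>R$, where $u=0$,
so Cauchy--Schwarz gives the stronger bound
\[
R\,u^2\big|_{\rho=R}\le\Bigl(1-\frac R{\rho_1}\Bigr)
\int_R^{\rho_1}\rho^2u_\rho^2\,d\rho.
\]
Integrating as for \eqref{eq:T}, we see from \eqref{eq:energy} that
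$Q_D(f)\le0$ forces $u_\rho=0$ on these rays. Hence $u=0$ on $D\cap\{x_2>0\}$,
and $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

The balls of $\cP$ are the components of the domain of discontinuity, so $\G$
permutes them. Remove from $\HH^{n+1}$ the open half-spaces over these balls.
What remains is the convex hull $C$ of the limit set. Its walls $H_B$,
$B\in\cP$, are pairwise disjoint, so $C$ meets each orbit of the reflection
group $\G_\cP$ exactly once. Since $\G$ preserves $C$ and normalizes $\G_\cP$,
we have $\wt\G=\G_\cP\rtimes\G$ and $\wt\G\bk\HH^{n+1}=\G\bk C$. This has
finite volume because $\G$ is geometrically finite.

Let $f\ne0$ lie in the span of the eigenfunctions in $L^2(\G\bk\HH^{n+1})$ with
eigenvalue below $n-1$. Each component $D$ of $\G\bk(\HH^{n+1}\smallsetminus C)$
is a product $(\G_B\bk H_B)\times(0,\infty)$, where $\G_B$ is the stabilizer of
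$B$ and the second coordinate $t$ is the distance to $H_B$. Here
$dV=w\,dt\,dA$, with $w=\cosh^nt$ and $dA$ the volume element of $H_B$. The
function $a=(n-1)\tanh t$ satisfies $(aw)'=(n-1+a^2)w$, and therefore
\[
\bigl(f_t^2-(n-1)f^2\bigr)w=(f_t+af)^2w-\partial_t(awf^2).
\]
On almost every normal geodesic, $f^2w$ and $f_t^2w$ are integrable. As $a$ is
bounded and $a(0)=0$, the last term integrates to zero by \eqref{eq:decay}.
Since $|df|\ge|f_t|$, we get $Q_D(f)\ge0$.

Extend $f|_C$ by reflection to a $\wt\G$-invariant, locally Lipschitz function
$\wt f$. It lies in the form domain for $\wt\G$, and by \eqref{eq:green},
\[
Q_{\wt\G\bk\HH^{n+1}}(\wt f)=Q_{\G\bk C}(f)\le Q_{\G\bk\HH^{n+1}}(f)<0.
\]
Thus the linear map $f\mapsto\wt f$ is injective, and every nonzero function in
its image has Rayleigh quotient below $n-1$. The spectrum for $\wt\G$ is
discrete in that range, since $n-1\le n^2/4$, and the min-max principle
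finishes the proof. \qed

\end{document}
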